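\documentclass[12pt,oneside,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CG}{CG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Root}{Root}
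\DeclareMathOperator{\rank}{rank}

\title[Clifford norms and free automorphism groups]{Clifford norms of lattice isometries and free automorphism groups of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Hashimoto and Lee described the discriminant kernel of an even lattice $L$ of rank $3$ by the units of its Clifford algebra. For $L$ of any rank and any rational isometry $g$, we compute the norm and the elementary divisors of the primitive Clifford element inducing $g$ from the finite group $(L+(g-1)L^\vee)/L$. The description of the discriminant kernel is extended to possibly degenerate forms over arbitrary commutative rings. As an application, we show that the number of $r\le x$ for which the free group of rank $r$ is the automorphism group of a projective K3 surface is $x/(\log x)^{1+o(1)}$. In particular, the ranks that occur have density zero.
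\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hashimoto and Lee \cite[Theorem 3.1]{HL} proved that the discriminant kernel of a non-degenerate even lattice of rank $3$ is the group of homogeneous units of its Clifford algebra, modulo $\pm1$. They deduced that free groups of unbounded rank are automorphism groups of K3 surfaces with Picard number $3$. In this paper, we obtain their isomorphism as a special case of a formula valid for all rational isometries in all ranks. We then count the free groups that occur.

A reflection already shows what the formula should be. Let $L$ be a non-degenerate even lattice, put $q(v)=\frac12\ang{v,v}$, and let $r\in L$ be primitive with $q(r)\ne0$. The reflection $s_r$ is induced by the element $r$ of the Clifford algebra, which has norm $q(r)$. On the other hand, $(s_r-1)L^\vee=\Z\, r/q(r)$, and the image of this group in $L_\Q/L$ has order $|q(r)|$.

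{\bf Notations.}
We write $A(L)=L^\vee/L$, and $O_D(L)$ for the kernel of $O(L)\to\Aut(A(L))$. The union of the even and odd parts of the Clifford algebra $\Cl(L)$ is $\Cl^\pm(L)$. The reversal of $\alpha\in\Cl(L)$ is $\alpha^*$, and $N\alpha=\alpha^*\alpha$. Every $g\in O(L_\Q)$ has the form
\[
 h_\alpha\colon v\mapsto \eps_\alpha\cdot\alpha v\alpha^{-1},
\]
where $\alpha\in\Cl^\pm(L)$ is primitive (not divisible by an integer $>1$) and $\eps_\alpha=\pm1$ is its parity. This $\alpha$ is unique up to sign.

\begin{theorem}[see Theorem \ref{thm:main} for the general form]\label{thm:lattice}
Let $L$ be a non-degenerate even lattice of any rank $n$. Let $g=h_\alpha\in O(L_\Q)$ with $\alpha$ primitive, and write
\[
 \Delta(g):=(L+(g-1)L^\vee)/L\cong\bigoplus_{i=1}^n\Z/\delta_i\Z .
\]
Then
\begin{equation}\label{eq:formula}
 |N\alpha|=|\Delta(g)|,\qquad
 \Cl(L)/\Cl(L)\alpha\cong\bigoplus_{S\subseteq\{1,\dots,n\}}\Z\Big/\Big(\prod_{i\in S}\delta_i\Big)\Z .
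\end{equation}
In particular, $O_D(L)\cong\CG(L)/\{\pm1\}$, where
\[
 \CG(L)=\{\alpha\in\Cl^\pm(L)\mid N\alpha=\pm1,\ \alpha L\alpha^*\subseteq L\}.
\]
The condition $\alpha L\alpha^*\subseteq L$ is automatic if $n\le4$.
\end{theorem}

The theorem of \cite{HL} is the case $n=3$, $\Delta(g)=0$. For any $g\in O(L)$ we have $\Delta(g)=(g-1)A(L)$. Thus the action of $g$ on $A(L)$ determines the integer $|N\alpha|$ itself, whereas the spinor norm records $N\alpha$ only modulo squares.

\begin{example}
Let $q=x^2+y^2+z^2$, so that $\Cl^+(L)=\Z[i,j,k]$. The element $\alpha=1+i+j+k$ induces a cyclic permutation $g$ of the coordinate axes. Here $\Delta(g)\cong(\Z/2\Z)^2$. Accordingly $N\alpha=4$, and right multiplication by $\alpha$ on $\Cl(L)$ has elementary divisors $1,1,2,2,2,2,4,4$.
\end{example}

For K3 surfaces we get the following, with no assumption on $(-2)$-curves.

\begin{corollary}\label{cor:k3}
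Let $X$ be a complex projective K3 surface whose Picard lattice $S_X$ has odd rank, and let $\Root(S_X)$ be the set of vectors of square $-2$. Then
\[
 \Aut(X)\cong\CG(S_X)/\ang{\pm1,\Root(S_X)}.
\]
\end{corollary}

In view of \cite{HL}, one may ask whether every free group $F_r$ of finite rank is the automorphism group of a K3 surface. The answer is negative, even if all Picard numbers and $(-2)$-curves are allowed.

\begin{theorem}\label{thm:free}
Let $V(x)$ be the number of $r\le x$ such that $F_r\cong\Aut(X)$ for some complex projective K3 surface $X$. Let $V_3(x)$ count those $r$ for which $X$ can be chosen with Picard number $3$ and without $(-2)$-curves. For every $\eps>0$ and all large $x$,
\[
 \frac{x}{\log x}\ll V_3(x)\le V(x)\ll_\eps\frac{x}{(\log x)^{1-\eps}} .
\]
The upper bound also holds for the genera of closed surfaces whose fundamental group is some $\Aut(X)$. Both upper bounds remain true for the groups of symplectic automorphisms.
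\end{theorem}

The exponent of $\log x$ is therefore optimal. The upper bound is proved by counting, and we do not exhibit a particular rank that fails to occur.

Let us indicate what was known. For isometries of determinant $1$, the description of the discriminant kernel by Clifford units in arbitrary rank appears in work of Madapusi Pera \cite[Introduction, Lemma 2.6]{MP}. He proves it at odd primes, and also constructs a smooth group scheme, by embedding $L$ in a unimodular lattice. We borrow this idea, and do not regard the last isomorphism in Theorem \ref{thm:lattice} as new. Our contribution is the formula \eqref{eq:formula}, together with a version of the isomorphism that needs no hypothesis on the base ring or the form. The latter extends the exact sequence of Bass \cite{Bass} for unimodular forms. Its proof uses Chevalley's pure spinors \cite{Ch}, and it is close to the theory of Lipschitz groups of Helmstetter and Micali \cite{HM}. Two precursors of the norm formula are the expression of the coincidence index of a rotation of $\Z^3$ by the norm of a primitive quaternion (see \cite{Baake}), and the multiplicativity of $|(g-1)A|$ modulo squares for isometries of a finite quadratic form $A$ \cite{ENO}.

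On the geometric side, Hashimoto and Oda \cite{HO} realized congruence subgroups of Bianchi groups in Picard number $4$, and Kikuta \cite{Ki} studied automorphism groups up to quasi-isometry. Fujiwara, Oguiso and Yu \cite{FOY} showed that only finitely many Picard lattices of rank $\ge6$ give a non-elementary hyperbolic group. Hence the substance of Theorem \ref{thm:free} lies in Picard numbers $3$, $4$ and $5$, although we do not use their result. Our counting argument adapts Erd\H{o}s's treatment of the values of Euler's function \cite{Er}. An analogous density statement for the genera of the curves $X_0(N)$ is due to Csirik, Wetherell and Zieve \cite{CWZ}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:main} contains the Main Theorem, from which Theorem \ref{thm:lattice} and Corollary \ref{cor:k3} follow. The upper bounds of Theorem \ref{thm:free} are proved in Section \ref{sec:euler} and the lower bound in Section \ref{sec:example}. A counting lemma is postponed to the appendix.

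\section{Preliminaries}\label{sec:prelim}

\subsection{Convention}
Lattices over $\Z$ or $\Z_p$ are even and non-degenerate. We put $d(L)=|A(L)|$ and $L_p=L\otimes\Z_p$. A lattice of signature $(1,m-1)$, $m\ge1$, is called Lorentzian. For such a lattice, $O^+$ is the group of isometries preserving each half of the positive cone, and $O_D^+=O_D\cap O^+$. K3 surfaces are complex and projective.

We write $\tau(d)$ for the number of divisors of $d$, and $\omega(d)$, $\Omega(d)$ for the number of its prime factors without and with multiplicity. Set
\[
 t(d):=2\tau(d),\qquad\text{so that}\quad 2^{\omega(2d)}\le t(d)\ll_\eps d^\eps .
\]
The notation $u=t(d)^{O(1)}$ means $t(d)^{-C}\le u\le t(d)^C$ for an absolute constant $C$.

\subsection{Lattices}
We need the following over both $\Z$ and $\Z_p$.

\begin{lemma}[cf.\ {\cite[Lemma 9.2]{HL}}]\label{lem:stab}
Let $M$ be a primitive non-degenerate sublattice of $L$. Restriction identifies the pointwise stabilizer of $M^\perp$ in $O_D(L)$ with $O_D(M)$.
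\end{lemma}
\begin{proof}
An isometry $g$ of $L\otimes\Q$ lies in $O_D(L)$ if and only if $(g-1)L^\vee\subseteq L$. The projection $L^\vee\to M^\vee$ is onto, so $(g-1)L^\vee=(g-1)M^\vee$ when $g$ is trivial on $M^\perp$. Finally, $L\cap (M\otimes\Q)=M$.
\end{proof}

\subsection{Euler characteristics}
For a group $G$ with finite-dimensional rational cohomology, put
\[
 e(G):=\sum_i(-1)^i\dim H^i(G,\Q).
\]
For an arithmetic group $G$, put $\chi(G):=e(G')/[G:G']$, where $G'$ is any torsion-free subgroup of finite index. Brown's formula \cite{Br} states that, for $G$ arithmetic,
\begin{equation}\label{eq:brown}
 e(G)=\sum_{[\gamma]}\chi(Z_G(\gamma)).
\end{equation}
Here $[\gamma]$ runs over the finitely many conjugacy classes of elements of finite order, and $Z_G(\gamma)$ is the centralizer.

\subsection{K3 surfaces}
Let $\Aut_s(X)\subseteq\Aut^\pm(X)$ be the groups of automorphisms acting on $H^{2,0}(X)$ by $1$ and by $\pm1$. We have $[\Aut(X):\Aut_s(X)]\le66$, and $\Aut(X)=\Aut^\pm(X)$ if the Picard number is odd. See \cite[Chapter 15]{Hu} for these facts and for the form of the Torelli theorem used below.

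\begin{proposition}\label{prop:torelli}
Let $L=S_X$, and let $W$ be generated by the reflections in $\Root(L)$. Then
\[
 O_D(L)\cong W\rtimes\Aut^\pm(X),\qquad O_D^+(L)\cong W\rtimes\Aut_s(X),
\]
and $e(\Aut_s(X))=e(O_D^+(L))$.
\end{proposition}
\begin{proof}
If $f$ acts on $H^{2,0}(X)$ by $\eps=\pm1$, it acts by $\eps$ on the transcendental lattice and hence on $A(L)$. By the Torelli theorem, $f\mapsto\eps f_*|_L$ identifies $\Aut^\pm(X)$ with the group of elements of $O_D(L)$ that preserve the ample cone up to sign. The subgroup $\Aut_s(X)$ corresponds to the sign $+$. The ample cone is a chamber of $W$, and $W$ permutes the chambers simply transitively. This gives the two decompositions.

Let $\mathbb H$ be the hyperbolic space of $L$ and $P\subseteq\mathbb H$ the closed ample chamber. Both are contractible, the actions on them are proper, and $O_D^+(L)\backslash\mathbb H=\Aut_s(X)\backslash P$. This quotient computes the rational cohomology of both groups.
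\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\subsection{Statement of Main Theorem}
In this section, $R$ is a commutative ring, $L$ is a projective $R$-module of finite rank $n$, and $q\colon L\to R$ is an arbitrary quadratic form. Put
\[
 \ang{v,w}=q(v+w)-q(v)-q(w),\qquad L^\vee=\Hom(L,R),
\]
and define $b\colon L\to L^\vee$ by $bv=\ang{v,\cdot\,}$. The Clifford algebra $C=\Cl(L)$, with $v^2=q(v)$, is projective of rank $2^n$ and has $R\oplus L$ as a direct summand. Let $x\mapsto\hat x$ be its automorphism extending $-\mathrm{id}_L$. For $\xi\in L^\vee$, the contraction $\partial_\xi$ is the $R$-linear endomorphism of $C$ with $\partial_\xi v=\xi(v)$ for $v\in L$ and
\[
 \partial_\xi(xy)=(\partial_\xi x)y+\hat x\,\partial_\xi y .
\]
One checks on products of vectors that
\begin{equation}\label{eq:contr}
 \partial_\xi^2=0,\qquad vx-\hat xv=\partial_{bv}x,\qquad \partial_\xi(x^*)=-(\partial_\xi\hat x)^* .
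\end{equation}

The substitutes for the discriminant kernel and the unit group are
\begin{align*}
 \sG(L)&:=\{\phi\in\Hom(L^\vee,L)\mid q(\phi\xi)=\xi(\phi\xi)\text{ for all }\xi\in L^\vee\},\\
 \CG(L)&:=\{\alpha\in C^\times\mid\partial_\xi\alpha\in L\alpha\text{ for all }\xi\in L^\vee\}.
\end{align*}
We equip $\sG(L)$ with the product $\phi\star\psi=\phi+\psi-\phi b\psi$. For $\alpha\in\CG(L)$, define $\phi_\alpha\colon L^\vee\to L$ by $\phi_\alpha\xi=(\partial_\xi\alpha)\alpha^{-1}$. Lemma \ref{lem:group} and Corollary \ref{cor:domain} compare these objects with those of the introduction.

\begin{theorem}[Main Theorem]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(1)] For any $R$ and $q$, the map $\alpha\mapsto\phi_\alpha$ fits into an exact sequence of groups
\[
 1\to R^\times\to\CG(L)\to\sG(L)\to\Pic(R).
\]
Every $\alpha\in\CG(L)$ is locally homogeneous and satisfies $N\alpha\in R^\times$ and $\hat\alpha v\alpha^{-1}=v-\phi_\alpha bv$ for $v\in L$.
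\item[(2)] Let $R$ be a principal ideal domain with fraction field $F$. Every $\phi\in\sG(L_F)$ equals $\phi_\alpha$ for an $\alpha\in\CG(L_F)$ which is a primitive element of $C$, unique up to $R^\times$. If $(L+\phi L^\vee)/L\cong\bigoplus_{i=1}^nR/\delta_iR$, then
\[
 N\alpha\in\delta_1\cdots\delta_nR^\times,\qquad
 C/C\alpha\cong\bigoplus_{S\subseteq\{1,\dots,n\}}R\Big/\Big(\prod_{i\in S}\delta_i\Big)R .
\]
\end{itemize}
\end{theorem}

\subsection{The group $\sG(L)$}
If $R$ is a domain with fraction field $F$ and $b$ is injective, we regard $L^\vee$ as a submodule of $L_F$, so that $b$ is the inclusion.

\begin{lemma}\label{lem:group}
\leavevmode
\begin{itemize}
\item[(1)] $\sG(L)$ is a group, and $\phi\mapsto1-\phi b$ is a homomorphism to $O(L)$.
\item[(2)] If $R$ is a domain and $b$ is injective, this homomorphism is an isomorphism onto $O_D(L)$.
\item[(3)] The functor $R'\mapsto\sG(L\otimes R')$ is a smooth affine group scheme over $R$. Its Lie algebra is the module $\wedge^2L$ of alternating maps $L^\vee\to L$.
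\end{itemize}
\end{lemma}
\begin{proof}
(1) The product is associative with identity $0$. For $\phi,\psi\in\sG(L)$ and $\xi'=\xi-b\psi\xi$, we have $(\phi\star\psi)\xi=\psi\xi+\phi\xi'$ and
\[
 q(\psi\xi+\phi\xi')=\xi(\psi\xi)+\xi'(\phi\xi')+\ang{\psi\xi,\phi\xi'}=\xi(\psi\xi+\phi\xi').
\]
So $\sG(L)$ is a monoid. Polarizing its defining equation gives $\phi+\phi^t=\phi^tb\phi$, where $\phi^t$ is the transpose. Hence $(1-b\phi^t)(1-b\phi)=1$, and $1-b\phi$ is invertible. The map $\psi=-\phi(1-b\phi)^{-1}$ satisfies $\psi\star\phi=0$. It lies in $\sG(L)$ because, for $\xi=(1-b\phi)\eta$,
\[
 \xi(\psi\xi)=-\eta(\phi\eta)+2q(\phi\eta)=q(\psi\xi).
\]
Thus $\sG(L)$ is a group. The map $\phi\mapsto1-\phi b$ is multiplicative, and the defining equation at $\xi=bv$ says that $q(v-\phi bv)=q(v)$.

(2) The isometry $1-\phi b$ acts on $L^\vee$ as $1-\phi$, so it belongs to $O_D(L)$ and determines $\phi$. Conversely, $(1-g)|_{L^\vee}\in\sG(L)$ for $g\in O_D(L)$, since $q(x-gx)=\ang{x,x-gx}$.

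(3) We may take $L$ free. The functor is cut out in affine $n^2$-space by the $n(n+1)/2$ coefficients of the quadratic form $\xi\mapsto\xi(\phi\xi)-q(\phi\xi)$. At a field-valued point $\phi$, the differential of these equations sends $\psi$ to the form $\xi\mapsto((1-b\phi)\xi)(\psi\xi)$. It is surjective because $1-b\phi$ is invertible. At $\phi=0$ its kernel consists of the alternating maps.
\end{proof}

\subsection{The module $H:=L\oplus L^\vee$}
Equip $H$ with the unimodular quadratic form $Q(v,\xi)=q(v)+\xi(v)$, and let it act on $C$ by
\[
 (v,\xi)\cdot x:=vx+\partial_\xi x .
\]
The square of this operator is $Q(v,\xi)$, so $C$ is a $\Cl(H)$-module.

A basis $(e_i,f_i)_{1\le i\le n}$ is \emph{hyperbolic} if $Q(\sum x_ie_i+y_if_i)=\sum x_iy_i$. In a unimodular quadratic module of rank $2n$, any basis $f_1,\dots,f_n$ of a totally isotropic direct summand extends to a hyperbolic basis. Indeed, choose $e_i'$ with $\ang{e_i',f_j}$ equal to $1$ for $i=j$ and $0$ otherwise, and set
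\[
 e_i=e_i'-Q(e_i')f_i-\sum_{j<i}\ang{e_i',e_j'}f_j .
\]
We write $e_S$ for the product of the $e_i$, $i\in S$, in increasing order.

\begin{lemma}\label{lem:spinor}
Let $E$ be a module over the Clifford algebra of a quadratic module with hyperbolic basis $(e_i,f_i)$, and put $E_0=\bigcap_i\ker f_i$. Then $E=\bigoplus_Se_SE_0$, and each $e_S$ is injective on $E_0$.
\end{lemma}
\begin{proof}
From $e_1^2=f_1^2=0$ and $e_1f_1+f_1e_1=1$, we get $E=\ker f_1\oplus e_1\ker f_1$, with $e_1$ injective on $\ker f_1$. The remaining basis vectors preserve $\ker f_1$, and we conclude by induction.
\end{proof}

The next lemma is the Cartan decomposition of the split orthogonal group. We include a proof valid in all characteristics.

\begin{lemma}\label{lem:cartan}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$. Let $H$ and $H'$ be self-dual lattices, on which $Q$ is integral, in an $F$-space having a hyperbolic basis. Then $H$ has a hyperbolic basis $(e_i,f_i)$ such that $(\pi^{-a_i}e_i,\pi^{a_i}f_i)$ is a basis of $H'$ for some integers $a_i\ge0$.
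\end{lemma}
\begin{proof}
If $H=H'$, intersect $H$ with a maximal totally isotropic subspace and extend a basis as above. Otherwise $\ang{H,H'}=\pi^{-a}R$ with $a\ge1$, so $\pi^aH'\subseteq H$ and $\pi^aH\subseteq H'$. Choose $x\in H$ and $y\in H'$ with $\ang{x,y}=\pi^{-a}$. Then
\[
 P=Rx+R\pi^ay\subseteq H,\qquad P'=R\pi^ax+Ry\subseteq H'
\]
are unimodular and span the same plane. This plane is isotropic, by Hensel's lemma applied to $Q(sx+\pi^ay)=s^2Q(x)+s+\pi^{2a}Q(y)$. So $P$ and $P'$ have hyperbolic bases on its two isotropic lines, which proves the assertion for them. They split off orthogonally from $H$ and $H'$, and we finish by Witt cancellation and induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (1)]
For $\phi\in\sG(L)$, define
\[
 I_\phi:=\{x\in C\mid\partial_\xi x=(\phi\xi)x\text{ for all }\xi\in L^\vee\}.
\]
This is a graded submodule of $C$, and its formation commutes with localization. For $\alpha\in I_\phi$, $x\in C$ and $z\in H$, the identities \eqref{eq:contr} give
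\begin{gather}
 \hat\alpha v=(v-\phi bv)\alpha\qquad(v\in L),\label{eq:conj}\\
 z\cdot(x\alpha)=(\Phi(z)\cdot x)\alpha,\qquad\text{where}\quad\Phi(v,\xi):=(v+\phi\xi,\ \xi-b\phi\xi).\label{eq:intertwine}
\end{gather}

{\bf Claim 1:} $I_\phi$ is a direct summand of $C$ of rank one, and its local generators are units of $C$.

We may assume that $L$ is free. The graph $\{(-\phi\xi,\xi)\}$ is a free direct summand of $H$ of rank $n$, and it is totally isotropic by the definition of $\sG(L)$. Extend a basis $(f_i)$ of it to a hyperbolic basis. Then $I_\phi=\bigcap\ker f_i$, so Lemma \ref{lem:spinor} gives $C=\bigoplus_Se_S\cdot I_\phi\cong I_\phi^{\oplus2^n}$. Thus $I_\phi$ is a summand of rank one.

Localizing, let $I_\phi=R\alpha$. By \eqref{eq:intertwine}, $C\alpha$ is a $\Cl(H)$-submodule containing $I_\phi$, so $C\alpha=C$. Right multiplication by $\alpha$ is a surjective endomorphism of a finitely generated module. It is therefore bijective, and $\alpha$ is a unit.

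{\bf Claim 2:} $I_0=R$, and multiplication gives $I_\phi\otimes I_\psi\cong I_{\phi\star\psi}$.

For $\alpha\in I_\phi$ and $\beta\in I_\psi$, equation \eqref{eq:conj} yields
\[
 \partial_\xi(\alpha\beta)=(\phi\xi)\alpha\beta+\hat\alpha(\psi\xi)\beta=((\phi\star\psi)\xi)\,\alpha\beta .
\]
Hence $I_\phi I_\psi\subseteq I_{\phi\star\psi}$. By Claim 1 and $R\cap C^\times=R^\times$, an element of any $I_\phi$ generates it if and only if it is a unit of $C$. Both assertions follow, the second by localizing.

Now let $\alpha\in\CG(L)$. Then
\[
 0=\partial_\xi^2\alpha=\big(\xi(\phi_\alpha\xi)-q(\phi_\alpha\xi)\big)\alpha,
\]
so $\phi_\alpha\in\sG(L)$. Thus $\CG(L)$ is the set of generators of those $I_\phi$ that are free. By Claim 2, $\phi\mapsto[I_\phi]\in\Pic(R)$ is a homomorphism, $\CG(L)$ is a group, and the sequence is exact.

Since $I_\phi$ is graded of rank one, $\alpha$ is locally homogeneous. Where $\hat\alpha=\eps\alpha$ with $\eps=\pm1$, we have by \eqref{eq:contr}
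\[
 \partial_\xi(\alpha^*\alpha)=-\eps\alpha^*(\phi_\alpha\xi)\alpha+\eps\alpha^*(\phi_\alpha\xi)\alpha=0 .
\]
So $N\alpha\in I_0\cap C^\times=R^\times$. The last assertion is \eqref{eq:conj}.
\end{proof}

\begin{proof}[Proof of (2)]
The existence and uniqueness of $\alpha$ follow from (1) over $F$. The other assertions can be checked after completion at each prime. So let $R$ be a complete discrete valuation ring.

By \eqref{eq:intertwine} over $F$, the operators $z$ and $\Phi(z)$ on $C_F$ are conjugate. Hence $\Phi$ is an isometry of $H_F$. The same identity shows that $C':=C\alpha^{-1}$ is stable under $H':=\Phi(H)$. Since $(\Phi-1)H=\{(w,-bw)\mid w\in\phi L^\vee\}$, and $(w,-bw)\in H$ exactly when $w\in L$, we have
\[
 (H+H')/H\cong(L+\phi L^\vee)/L .
\]
Take $(e_i,f_i)$ and $a_i$ as in Lemma \ref{lem:cartan}. The left side is $\bigoplus R/\pi^{a_i}R$, so we may assume $\delta_i=\pi^{a_i}$.

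Apply Lemma \ref{lem:spinor} to the $\Cl(H)$-module $C$ and the $\Cl(H')$-module $C'$. The modules $C_0$ and $C'_0$ are lattices in the same line, say $C_0'=\pi^sC_0$. With $a_S=\sum_{i\in S}a_i$, we obtain
\[
 C=\bigoplus_Se_S\cdot C_0,\qquad C'=\bigoplus_S\pi^{s-a_S}e_S\cdot C_0 .
\]
As $\alpha\in C$, we have $C\subseteq C'$, so $s\le0$. If $s<0$, then $\pi^{-1}\in C'$, that is, $\pi^{-1}\alpha\in C$. This contradicts primitivity. Therefore $s=0$ and
\[
 C/C\alpha\cong C'/C\cong\bigoplus_SR/\pi^{a_S}R .
\]
The annihilator of $C'/C$ is thus generated by $\delta_1\cdots\delta_n$. It also equals $\{r\in R\mid r\alpha^{-1}\in C\}$. This ideal is generated by $N\alpha$, because $\alpha^{-1}=\alpha^*/N\alpha$ and $\alpha^*$ is primitive.
\end{proof}

\begin{corollary}\label{cor:domain}
Let $R$ be a domain and $b$ injective. Then $\CG(L)$ is the group of homogeneous units $\alpha\in C$ with $\alpha L_F\alpha^{-1}=L_F$, and $\alpha\mapsto h_\alpha$ gives an exact sequence
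\[
 1\to R^\times\to\CG(L)\to O_D(L)\to\Pic(R).
\]
\end{corollary}
\begin{proof}
For such a unit $\alpha$ and $\xi\in L^\vee\subseteq L_F$, we have
\[
 (\partial_\xi\alpha)\alpha^{-1}=\xi-\hat\alpha\xi\alpha^{-1}\in C\cap L_F=L
\]
by \eqref{eq:contr}. The rest follows from Theorem \ref{thm:main}(1) and Lemma \ref{lem:group}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice} and Corollary \ref{cor:k3}]
Apply Theorem \ref{thm:main}(2) with $R=\Z$ and $\phi=1-g$, and then Corollary \ref{cor:domain}. For $\alpha\in\Cl^\pm(L)$ and $v\in L$, the element $\alpha v\alpha^*$ is odd and fixed by reversal. If $n\le4$, an orthogonal basis shows that such elements lie in $L_\Q$, hence in $L$. Corollary \ref{cor:k3} follows from Proposition \ref{prop:torelli}, since a root $r$ lies in $\CG(L)$ and $h_r=s_r$.
\end{proof}

\section{Application to Euler characteristics}\label{sec:euler}

All lattices in this section have rank at most $20$. We estimate the terms of \eqref{eq:brown} for $G=O_D^+(S_X)$, and show that $e(G)$ is either large compared with $d(S_X)$ or close to a number with prescribed divisors.

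\subsection{Class numbers and volumes}
Let $M$ be a Lorentzian lattice of rank $m$, and put $d=d(M)$. With $\Af$ the ring of finite ad\`eles, set $\sU=\prod_pO_D(M_p)$, $\sU^1=\prod_pSO_D(M_p)$ and
\[
 \kappa(M):=|SO(M_\Q)\backslash SO(M_{\Af})/\sU^1|,\qquad
 \kappa'(M):=|O(M_\Q)\backslash O(M_{\Af})/\sU| .
\]

\begin{lemma}\label{lem:class}
We have $\kappa'(M)\le t(d)\kappa(M)$. Moreover:
\begin{itemize}
\item[(1)] if $m=1$, then $\kappa(M)=1$;
\item[(2)] if $m=2$ and $M$ is isotropic, then $\kappa(M)\le\sqrt d$;
\item[(3)] if $m\ge3$, then $SO(M_\Q)\,\sU^1$ is a subgroup of $SO(M_{\Af})$ of index $\kappa(M)\le2t(d)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $O(M_p)$ contains a reflection $\sigma_p$, namely in a vector at which $q$ has minimal valuation. It lies in $O_D(M_p)$ if $p\nmid2d$. So $O(M_{\Af})$ is covered by the $2^{\omega(2d)}$ sets $SO(M_{\Af})\,\sigma\,\sU$, where $\sigma$ is a product of some $\sigma_p$ with $p\mid2d$. Each $\sigma$ normalizes $\sU^1$, and the first inequality follows. Assertion (1) is trivial.

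(2) Take a basis $v,w$ with $q(v)=0$ and $\ang{v,w}=l=\sqrt d$. The eigenvalue on $v$ identifies $SO$ with the multiplicative group. For $u\in\Z_p^\times$ with $u\equiv1\bmod l$, the element $\alpha=1+\frac{u-1}{l}vw$ has norm $u$. It lies in $\CG(M_p)$, and $h_\alpha v=uv$. Hence $\kappa(M)\le|(\Z/l\Z)^\times|$.

(3) We use strong approximation for the spin group and the surjectivity of the spinor norm $\theta\colon SO(M_\Q)\to\Q^\times/(\Q^\times)^2$; see \cite[\S\S101, 104]{OM}. They show that the double cosets are the fibers of the homomorphism
\[
 \theta\colon SO(M_{\Af})\to\Af^\times/\Q^\times(\Af^\times)^2\theta(\sU^1).
\]
For $p\nmid2d$, all units are spinor norms of $SO_D(M_p)=SO(M_p)$. So the target is a quotient of $\prod_{p\mid2d}\Z_p^\times/(\Z_p^\times)^2$, which has order $2^{\omega(2d)+1}$.
\end{proof}

\begin{corollary}\label{cor:count}
There are at most $t(d)^{O(1)}$ isometry classes of Lorentzian lattices $M$ with $3\le\rank M\le20$ and $d(M)=d$.
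\end{corollary}
\begin{proof}
For $p\nmid2d$, the rank and $d$ determine $M_p$. For $p\mid2d$, $M_p$ is an orthogonal sum of at most $20$ unimodular bilinear forms of rank $\le2$, each scaled by some $p^i$ with $0\le i\le v_p(d)$. The number of such unimodular forms is bounded independently of $p$. Thus there are at most $t(d)^{O(1)}$ genera, each containing at most $\kappa(M)$ classes.
\end{proof}

For $m=3$, put $\eps_p(M)=1$ if $M\otimes\Q_p$ is isotropic, and $\eps_p(M)=-1$ otherwise.

\begin{proposition}\label{prop:volume}
Let $m\ge3$ and $\chi_M:=\chi(O_D^+(M))$.
\begin{itemize}
\item[(1)] If $m$ is even, then $\chi_M=0$. If $m=2k+1$, then $(-1)^k\chi_M=d^k\,t(d)^{O(1)}$.
\item[(2)] If $m=3$, then $-12\chi_M$ is a positive integer divisible by $\prod(p+\eps_p(M))$, where $p$ runs over the odd primes with $p\,\|\,d$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) The groups $O_D^+(M)$ and $SO_D(M)$ share a subgroup of index at most $2$, so we may work with the latter. By the Gauss--Bonnet formula \cite{Ha}, $\chi(SO_D(M))$ vanishes for even $m$. For $m=2k+1$, it is $(-1)^k$ times the covolume of $SO_D(M)$ for a Haar measure $\mu$ on $SO(1,m-1)$ depending only on $m$.

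Let $\sG$ be the smooth $\Z$-group scheme of $M$ from Lemma \ref{lem:group}. Its generic fiber is the orthogonal group, and $\sG(\Z_p)=O_D(M_p)$. A generator of its left-invariant forms of top degree defines Haar measures $\mu_p$ and $\mu_\infty$. The Tamagawa number of $SO$ is $2$ \cite{We}, so Lemma \ref{lem:class}(3) gives
\begin{equation}\label{eq:tamagawa}
 \mu_\infty\big(SO_D(M)\backslash SO(M_\R)\big)\prod_p\mu_p(SO_D(M_p))=2/\kappa(M)=t(d)^{O(1)}.
\end{equation}
Relative to an orthogonal basis of $M_\R$ with squares $\pm1$, the lattice $M$ has covolume $d^{1/2}$. So the Lie algebra $\wedge^2M$ has covolume $d^{(m-1)/2}$, and $\mu$ is a constant multiple of $d^k\mu_\infty$.

By smoothness, $\mu_p(O_D(M_p))=|\sG(\F_p)|\,p^{-m(m-1)/2}$. For $p=2$ this lies between positive absolute constants. For odd $p$, write $M/pM=\bar M_1\perp\bar M_0$, with $\bar M_1$ non-degenerate of dimension $s$ and $q|_{\bar M_0}=0$. Consider the equation $\phi+\phi^t=\phi^tb\phi$ in blocks. It says that $\phi_{11}\in\sG(\bar M_1)\cong O(\bar M_1)$, leaves $\phi_{10}$ and the alternating part of $\phi_{00}$ free, and determines the rest. Hence
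\[
 \mu_p(O_D(M_p))=|O(\bar M_1)|\,p^{-s(s-1)/2}.
\]
By the order formulas for finite orthogonal groups, this number lies in $[1,3]$, and
\[
 \mu_p(SO_D(M_p))=\prod_{i=1}^k(1-p^{-2i})\qquad(p\nmid2d).
\]
So the product over $p$ in \eqref{eq:tamagawa} is $t(d)^{O(1)}$, which proves (1).

(2) Let $B=\Cl^+(M)$. By Theorem \ref{thm:lattice}, $SO_D^+(M)\cong B^1/\{\pm1\}$, where $B^1$ is the group of units of norm one (cf.\ \cite[Corollary 3.3]{HL}). The quaternion order $B$ has reduced discriminant $d/2$; see \cite[Section 3.4]{HL}. For an odd $p\,\|\,d$, the order $B_p$ is therefore an Eichler order of level $p$ if $\eps_p(M)=1$, and the maximal order of a division algebra otherwise \cite[Chapter 23]{Vo}.

Choose an order $\sO\supseteq B$ that agrees with $B$ at these primes and is maximal at all others. It is an Eichler order of square-free level $l$ in an indefinite algebra of discriminant $l'$, say. Eichler's volume formula \cite[Chapter 39]{Vo} gives
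\[
 \chi(\sO^1/\{\pm1\})=-\frac16\prod_{p\mid l}(p+1)\prod_{p\mid l'}(p-1).
\]
To obtain $\chi_M$, we multiply by $[\sO^1:B^1]$ and divide by $[O_D^+(M):SO_D^+(M)]\le2$.
\end{proof}

\subsection{Elements of finite order}
Let $L$ be Lorentzian, $d=d(L)$ and $G=O_D^+(L)$. An element $\gamma\in G$ of finite order fixes a vector in the positive cone. So its fixed lattice $M_\gamma$ is Lorentzian, and $K_\gamma:=M_\gamma^\perp$ is negative definite, possibly zero. By Lemma \ref{lem:stab}, $1-\gamma$ maps $K_\gamma^\vee$ injectively into $K_\gamma$. Hence
\begin{equation}\label{eq:K}
 d(K_\gamma)\le|\det(1-\gamma|_{K_\gamma})|\le2^{\rank K_\gamma}.
\end{equation}
Thus $K_\gamma$ belongs to a finite list independent of $L$. Fix an even integer $c>0$ divisible by $d(K)$ and $|O(K)|$ for every $K$ in this list.

We have $d(M_\gamma)d(K_\gamma)=i^2d$, where $i=[L:M_\gamma\perp K_\gamma]$ divides $d(K_\gamma)$. So
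\begin{equation}\label{eq:M}
 d(M_\gamma)/d\ \text{ is a quotient of two divisors of }c^2 .
\end{equation}
By Lemma \ref{lem:stab}, the kernel of $Z_G(\gamma)\to O(K_\gamma)$ is $O_D^+(M_\gamma)$. Therefore
\begin{equation}\label{eq:Z}
 \chi(Z_G(\gamma))=\chi(O_D^+(M_\gamma))/j_\gamma\quad\text{for a positive divisor $j_\gamma$ of $c$}.
\end{equation}

\begin{lemma}\label{lem:torsion}
There are at most $t(d)^{O(1)}$ conjugacy classes $[\gamma]$ with $\rank M_\gamma\ne2$, and at most $d^{1/2}t(d)^{O(1)}$ with $M_\gamma$ isotropic of rank $2$.
\end{lemma}
\begin{proof}
A class is determined by a member $K$ of the list, an element of $O(K)$, and a $G$-orbit of primitive embeddings $\iota\colon K\to L$. As $[O_D(L):G]\le2$, it suffices to fix $K$ and count $O_D(L)$-orbits. Choose an orthogonal basis $u_1,\dots,u_s\in K$ of $K_\Q$, and put $c_K=2\prod q(u_i)$.

{\bf Claim 1:} The embeddings $K_p\to L_p$ form at most one $O_D(L_p)$-orbit if $p\nmid c_K$, and a number of orbits bounded in terms of $K$ if $p\mid c_K$.

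Let $(v_j)$ and $(v_j')$ be the images of $(u_j)$ under two embeddings, and suppose that $v_j=v_j'$ for $j<i$. Whenever defined, the isometries $s_{v_i-v_i'}$ and $s_{v_i+v_i'}s_{v_i}$ send $v_i$ to $v_i'$ and fix $v_j$ for $j<i$.

If $p\nmid c_K$, then $q(v_i-v_i')+q(v_i+v_i')=4q(u_i)$ is a unit. So one of these isometries is a product of reflections in vectors of unit norm, and lies in $O_D(L_p)$. Induction on $i$ proves the first assertion.

If $p^a\,\|\,c_K$, suppose in addition that $v_j\equiv v_j'\bmod p^lL_p$ for all $j$, where $l>a$. Then
\[
 \alpha:=\frac{(v_i+v_i')v_i}{2q(u_i)}=1+\frac{(v_i'-v_i)v_i}{2q(u_i)}\in1+p^{l-a}\Cl(L_p).
\]
By Corollary \ref{cor:domain}, $h_\alpha=s_{v_i+v_i'}s_{v_i}$ lies in $O_D(L_p)$, and it is congruent to the identity modulo $p^{l-a}$. By induction on $i$, embeddings congruent modulo $p^{sa+1}$ lie in one orbit. This proves Claim 1.

{\bf Claim 2:} The embeddings that are equivalent to $\iota$ under every $O_D(L_p)$ form at most $\kappa'(M)$ orbits of $O_D(L)$, where $M=\iota(K)^\perp$.

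Write such an embedding as $\iota_1=g_1^{-1}\iota=k_1\iota$, with $g_1\in O(L_\Q)$ (by Witt's theorem) and $k_1\in\prod_pO_D(L_p)$. Then $g_1k_1$ fixes $\iota$, so it lies in $O(M_{\Af})$. Suppose that a second embedding $\iota_2$ gives $g_2k_2=yg_1k_1u$, with $y\in O(M_\Q)$ and $u\in\prod_pO_D(M_p)$. By Lemma \ref{lem:stab}, the element $g_2^{-1}yg_1=k_2u^{-1}k_1^{-1}$ lies in $O_D(L)$, and it sends $\iota_1$ to $\iota_2$. This proves Claim 2.

The lemma now follows from Lemma \ref{lem:class} and \eqref{eq:M}.
\end{proof}

\subsection{Torsion-free automorphism groups}
Let $P(d)$ be the set of primes $p\nmid c$ with $p\,\|\,d$.

\begin{proposition}\label{prop:shape}
Let $X$ be a K3 surface with Picard number $\rho\ge3$. Suppose that $\Aut_s(X)$ is torsion-free and $e:=e(\Aut_s(X))\ne0$. Put $d=d(S_X)$ and $k=\lfloor(\rho-1)/2\rfloor$.
\begin{itemize}
\item[(1)] If $d$ exceeds an absolute constant, then $|e|=d^k\,t(d)^{O(1)}$.
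\item[(2)] If $\rho\le4$, there are signs $\eps_p$ and a positive multiple $n_0$ of $\prod_{p\in P(d)}(p+\eps_p)$ such that $\big|12c|e|-n_0\big|\le t(d)^{O(1)}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $L=S_X$. By Proposition \ref{prop:torelli}, \eqref{eq:brown} and \eqref{eq:Z},
\[
 e=\sum_{m=1}^\rho E_m,\qquad E_m:=\sum_{[\gamma]:\ \rank M_\gamma=m}\chi(O_D^+(M_\gamma))/j_\gamma .
\]
If $\rho$ were even and $L$ had no roots, then $G\cong\Aut_s(X)$ would be torsion-free and $e=\chi(G)=0$. So the sum $E_{2k+1}$ is non-empty: it contains the identity if $\rho$ is odd, and a reflection if $\rho$ is even.

We apply Proposition \ref{prop:volume}, Lemma \ref{lem:torsion} and \eqref{eq:M}. The terms of $E_{2k+1}$ have the same sign, so $|E_{2k+1}|=d^kt(d)^{O(1)}$. Similarly $|E_{2i+1}|\le d^it(d)^{O(1)}$ for $0\le i<k$; for $i=0$ the group $O_D^+(M_\gamma)$ is trivial. We have $E_m=0$ for even $m\ge4$. In rank $2$, the group $O_D^+(M_\gamma)$ is finite if $M_\gamma$ is isotropic. Otherwise it is virtually infinite cyclic and contributes $0$. Hence $|E_2|\le d^{1/2}t(d)^{O(1)}$. As $k\ge1$, this proves (1).

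Assertion (2) is trivial if $P(d)$ is empty. Otherwise no $d(M_\gamma)$ is a square, by \eqref{eq:M}. Then no $M_\gamma$ is isotropic of rank $2$, and $e=E_3+E_1$. The lattices $M_\gamma$ of rank $3$ are all isometric over $\Q$. This is clear for $\rho=3$. For $\rho=4$ it follows from Witt cancellation, because $K_\gamma\cong(-2)$ by \eqref{eq:K}. So $\eps_p:=\eps_p(M_\gamma)$ is independent of $\gamma$, and Proposition \ref{prop:volume}(2) shows that $n_0=-12cE_3$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:euler}
Let $X$ run over the K3 surfaces with $\Aut_s(X)$ torsion-free. The number of values of $e(\Aut_s(X))$ in $[-x,x]$ is $O_\eps(x/(\log x)^{1-\eps})$.
\end{theorem}
\begin{proof}
The value $e$ depends only on $S_X$. For $\rho\le2$, the group $\Aut_s(X)$ is trivial or infinite cyclic. For $\rho\ge3$, we may discard the value $0$ and the finitely many lattices excluded in Proposition \ref{prop:shape}(1).

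If $\rho\ge5$, then $k\ge2$, and $|e|\le x$ forces $d\ll x^{3/5}$. By Corollary \ref{cor:count}, this leaves $O(x^{2/3})$ lattices. For $\rho\in\{3,4\}$, let $\sN_d$ be the set of values of $12c|e|$ with $d(S_X)=d$. By Corollary \ref{cor:count} and Proposition \ref{prop:shape}, these sets satisfy the hypotheses of Lemma \ref{lem:sparse}, which gives the bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:free}]
If $\Aut(X)\cong F_r$, then $\Aut_s(X)$ is a free subgroup of some index $j\le66$, and $e(\Aut_s(X))=j(1-r)$. If $\Aut(X)$ is the fundamental group of a closed aspherical surface $\Sigma$, then $\Aut_s(X)$ is torsion-free and its Euler characteristic is $j$ times that of $\Sigma$. In both cases we apply Theorem \ref{thm:euler} for each $j$. When $\Aut_s(X)$ itself is the given group, the same argument applies with $j=1$.
\end{proof}

\section{Example: $U(3)\perp(-6p)$}\label{sec:example}

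We obtain the lower bound from a subfamily of the lattices studied in \cite[Section 4]{HL}. Here $U(3)$ is the hyperbolic plane with its form multiplied by $3$.

\begin{proposition}\label{prop:example}
For every prime $p\ne3$, there is a K3 surface $X$ with $S_X\cong U(3)\perp(-6p)$. It has no $(-2)$-curves, and $\Aut(X)\cong F_{2p+3}$.
\end{proposition}
\begin{proof}
Every Lorentzian lattice of rank at most $10$ is a Picard lattice \cite[Chapter 14]{Hu}. On $L=U(3)\perp(-6p)$ the form $q$ vanishes modulo $3$. So $L$ has no roots, and $\Cl(L)\otimes\F_3$ is an exterior algebra, which has no odd units. By Corollary \ref{cor:k3}, $\Aut(X)\cong\Cl^+(L)^\times/\{\pm1\}$. By \cite[Section 4.1]{HL},
\[
 \Cl^+(L)\cong\left\{\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}\in M_2(\Z)\ \middle|\ 3\mid a_{11}-a_{22},\ \ 3\mid a_{21},\ \ 3p\mid a_{12}\right\}.
\]
A unit of this ring is congruent to $\pm I$ modulo $3$, so it has determinant $1$. Thus $\Aut(X)$ is the subgroup of the principal congruence subgroup $\Gamma(3)\subset PSL_2(\Z)$ defined by $p\mid a_{12}$. Its index is $p+1$, since $\Gamma(3)$ maps onto $PSL_2(\F_p)$. The group $\Gamma(3)$ is free of rank $3$, and the Nielsen--Schreier formula gives the rank $2(p+1)+1$.
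\end{proof}

Chebyshev's lower bound for the number of primes now gives $V_3(x)\gg x/\log x$. This completes the proof of Theorem \ref{thm:free}.

\section{Appendix for shifted primes}

The method of this section goes back to Erd\H{o}s \cite{Er}. We use the following standard estimate, a consequence of \cite[Theorem 01]{HT}. If $f$ is multiplicative and $0\le f(p^\nu)\le\lambda_1\lambda_2^\nu$ for constants $\lambda_1$ and $\lambda_2<2$, then
\begin{equation}\label{eq:mean}
 \sum_{n\le z}f(n)\ll\frac{z}{\log z}\exp\Big(\sum_{p\le z}\frac{f(p)}p\Big)\qquad(z\ge2).
\end{equation}

\begin{lemma}\label{lem:sparse}
Fix $A\ge1$. For each $d\ge1$, let $\sN_d$ be a set of at most $t(d)^A$ positive integers. Suppose that every $n\in\sN_d$ satisfies the following:
\begin{itemize}
\item[(a)] $d\le n\,t(d)^A$;
\item[(b)] $|n-n_0|\le t(d)^A$ for some signs $\eps_p$ and some positive multiple $n_0$ of $\prod_{p\in P(d)}(p+\eps_p)$.
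\end{itemize}
Then $\bigcup_d\sN_d$ has $O_{A,\eps}(x/(\log x)^{1-\eps})$ elements $n\le x$.
\end{lemma}
\begin{proof}
Let $0<\eps<1/3$. It suffices to prove the bound with $3\eps$ in place of $\eps$. Put
\[
 B=2^{3A+1},\qquad\eta=\eps\,8^{-A},\qquad\delta=\eps/\log(1/\eta),
\]
and choose an integer $T$ with $T\delta\log(3/2)\ge AB+2$. Call a prime $p$ \emph{good} if both $\Omega(p-1)$ and $\Omega(p+1)$ are at least $T$, and \emph{bad} otherwise. Let $g(d)$ be the number of good primes in $P(d)$. This is an additive function.

We first show that
\begin{equation}\label{eq:bad}
 \sum_{p\le z,\ p\text{ bad}}\frac1p=o(\log\log z).
\end{equation}
Given $\lambda>0$, choose disjoint finite sets $Q_1,\dots,Q_T$ of odd primes with $\prod_{\ell\in Q_i}(1-\frac1{\ell-1})<\lambda$. If $p$ is bad, then for some $i$ one of $p-1$, $p+1$ has no prime factor in $Q_i$. By Mertens' theorem for arithmetic progressions, the sum in \eqref{eq:bad} is at most $2T\lambda\log\log z+O_\lambda(1)$. This proves \eqref{eq:bad}.

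By (a), only those $d$ with $d\le x\,t(d)^A$ contribute. If such a $d$ exceeds $2^{j-1}x$, then $t(d)^{2A}>4^{j-1}$. So for every non-negative function $w$,
\begin{equation}\label{eq:dyadic}
 \sum_dw(d)\,|\sN_d\cap[1,x]|\ll\sum_{j\ge0}4^{-j}\sum_{d\le2^jx}\tau(d)^{3A}w(d).
\end{equation}
We distinguish three cases.

{\bf Case I:} $\tau(d)>(\log x)^B$.
Take $w(d)=\tau(d)/(\log x)^B$, which is at least $1$ for these $d$. By \eqref{eq:mean},
\[
 \sum_{d\le z}\tau(d)^{3A+1}\ll z(\log z)^{B-1}.
\]
By \eqref{eq:dyadic}, this case contributes $O(x/\log x)$ elements.

{\bf Case II:} $g(d)\le\delta\log\log x$.
Take $w(d)=\eta^{g(d)}(\log x)^\eps$, which is at least $1$ for these $d$. The multiplicative function $f=\tau^{3A}\eta^g$ has $f(p)=\eps$ at good primes $p\nmid c$, and $f(p)=8^A$ at all other primes. By \eqref{eq:mean} and \eqref{eq:bad},
\[
 \sum_{d\le z}f(d)\ll z(\log z)^{2\eps-1}.
\]
By \eqref{eq:dyadic}, this case contributes $O(x(\log x)^{3\eps-1})$ elements.

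{\bf Case III:} neither of the above holds.
By (b), $|n-n_0|\ll(\log x)^{AB}$, so $n_0\le2x$ for large $x$. Moreover,
\[
 \Omega(n_0)\ge Tg(d)>T\delta\log\log x .
\]
By \eqref{eq:mean} with $f=(3/2)^\Omega$, the number of such $n_0$ is
\[
 \ll x(\log x)^{1/2-T\delta\log(3/2)}\le x(\log x)^{-AB-3/2}.
\]
So this case contributes $O(x(\log x)^{-3/2})$ elements.
\end{proof}

\end{document}
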